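\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\tH{\widetilde{H}}
\def\br{\operatorname{br}}
\def\tr{\operatorname{tr}}
\def\res{\operatorname{res}}

\title[Homology of representation spheres]{Equivariant homology of representation spheres with constant coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we calculate the equivariant homology with constant coefficients $\Z/p$ of the representation spheres of an arbitrary finite group, including products, in terms of the ordinary cohomology of the Weyl groups of its $p$-subgroups. We also calculate the geometric fixed point ring of equivariant homology with constant coefficients $\Z$ for every compact Lie group. As an example, we find the ring, and its Poincar\'e series, obtained by inverting the faithful irreducible representation of any extraspecial $2$-group.
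\end{abstract}

\maketitle

\section{Introduction}

For a compact Lie group $G$ and an abelian group $M$, Bredon cohomology with constant coefficients is represented by a $G$-spectrum $H\underline{M}$ \cite{LMM}. We denote the corresponding reduced homology by $\tH^G_*(X;M)$. A basic problem is to calculate it for representation spheres $S^V$, and for the infinite spheres $S^{\infty\gamma}$, whose homology groups form rings. When $G$ is finite and $\gamma$ is the reduced regular representation, this ring is the coefficient ring $\Phi^G_*(\underline M)$ of the geometric fixed point spectrum. That case was settled by S.~Kriz \cite{Notes}, building on \cite{HK,Super}.

\begin{theorem}[\cite{HK,Super,Notes}]\label{Known}
Let $G\neq 1$ be finite. Then $\Phi^G_*(\underline\Z)=0$ unless $G$ is a $p$-group, in which case inflation from the Frattini quotient $(\Z/p)^n$ is an isomorphism. The ring $\Phi_*^{(\Z/p)^n}(\underline\Z)$ is the kernel of the Bockstein $\beta$ on the $\Z/p$-algebra generated by the fractions $1/x$ if $p=2$, and by $1/\beta x$, $x/\beta x$ if $p>2$, where $0\ne x\in H^1((\Z/p)^n;\Z/p)$.
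\end{theorem}

The paper \cite{Notes} also raises the problem for a general $\gamma$, and reduces one example to certain homology groups of extraspecial groups with non-trivial coefficients. Since then, Hausmann and Schwede \cite{HS} have given a presentation of the mod $2$ homology of all representation spheres of elementary abelian $2$-groups. There are also calculations for other particular groups, such as \cite{DH,GK,KL}. For a general finite group, the homology of representation spheres is the twisted cohomology of Balmer and Gallauer \cite{BG} and Miller \cite{Miller}. G\'omez and Miller \cite{GM} proved that these rings are finitely generated, and identified Proj of the ring belonging to the doubled regular representation with the Balmer spectrum of permutation modules. Those results do not determine the homology groups themselves.

We extend the calculation of \cite{Notes} in two directions: with mod $p$ coefficients to all representations of all finite groups, and with integral coefficients to the geometric fixed points of all compact Lie groups.

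Let first $G$ be finite. Fix a prime $p$ and put $k=\Z/p$. Omitted coefficients are $k$. Representations are real if $p=2$ and complex if $p>2$. (This is no restriction for $S^{\infty\gamma}$, since $\gamma$ may be doubled, and Theorem \ref{General} below covers all finite $G$-CW complexes.) We write $\dim V$ for the real dimension, $e(V)\in H^{\dim V}(G)$ for the Euler class, and $a_V\in\tH_0^G(S^V)$ for the class of the inclusion $S^0\to S^V$. Put $W(H)=N(H)/H$.

If $A$ is a subgroup of order $p$ of a finite group $W$, with centralizer $\Gamma$, then the multiplication $\mu_A:A\times\Gamma\to W$ induces
$$\mu_A^*:H^*(W)\to H^*(A)\otimes H^*(\Gamma).$$
Let $\deg_Ac$ be the largest $j$ for which $\mu_A^*c$ has a non-zero component in $H^j(A)\otimes H^*(\Gamma)$, or $-\infty$ if $\mu_A^*c=0$.

A {\em step} is a pair $H\subset K$ of $p$-subgroups of $G$ with $[K:H]=p$. It determines the subgroup $A=K/H$ of $W(H)$, its centralizer $\Gamma$ in $W(H)$, and a canonical homomorphism $\pi:\Gamma\to W(K)$.

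\begin{theorem}\label{Main}
Let $V$ and $\gamma$ be representations of a finite group $G$.

(a) There are homomorphisms
$$\chi_H:\tH_i^G(S^V)\to H^{\dim V^H-i}(W(H)),$$
indexed by the $p$-subgroups $H\subseteq G$, which preserve products and send $a_V$ to $e(V^H)$. They identify $\tH_i^G(S^V)$ with the space of conjugation invariant families $(c_H)$ such that for every step $H\subset K$,
\begin{equation}\label{Cong}
\mu_A^*c_H\equiv e_A\otimes\pi^*c_K \mod H^{<d}(A)\otimes H^*(\Gamma).
\end{equation}
Here $d=\dim V^H-\dim V^K$, and $e_A\in H^d(A)$ is the Euler class of the $A$-representation $V^H/V^K$.

(b) Additively, $\tH_i^G(S^V)$ is the direct sum, over the conjugacy classes of $p$-subgroups $H$, of the spaces of all $c\in H^{\dim V^H-i}(W(H))$ such that
$$\deg_{K/H}c<\dim V^H-\dim V^K\quad\text{for every step }H\subset K.$$

(c) The ring $\tH_*^G(S^{\infty\gamma})$ is the subring of
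$$\prod_H H^{-*}(W(H))[e(\gamma^H)^{-1}]$$
spanned by the families $(c_H/e(\gamma^H)^m)$, where $m\geq0$ and $(c_H)$ is as in (a) with $V=m\gamma$.
\end{theorem}

Thus, the only input is ordinary group cohomology, with its functoriality and Euler classes. The statement is analogous to the description of the Burnside ring by congruences between marks \cite{tD}. It does not cover virtual representations or integral coefficients.

For a compact Lie group $G$, we have $\Phi_*^G(\underline M)=\tH_*^G(\widetilde{E\mathscr P};M)$, where $\mathscr P$ is the family of proper closed subgroups.

\begin{theorem}\label{Lie}
Let $G$ be a compact Lie group with identity component $G^\circ$.

(a) If $G^\circ$ is not a torus, or if two different primes divide $|G/G^\circ|$, then $\Phi_*^G(\underline\Z)=0$.

(b) If $G^\circ$ is a torus and $G/G^\circ$ is a non-trivial $p$-group with Frattini quotient $(\Z/p)^n$, then inflation is an isomorphism of rings
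$$\Phi_*^{(\Z/p)^n}(\underline\Z)\cong\Phi_*^G(\underline\Z).$$

(c) If $G$ is a torus, then $\Phi_*^G(\underline\Z)$ is the subring of the field of fractions of $H^*(BG;\Z)$ generated by the elements $t_\lambda=1/\lambda$ of degree $2$, where $0\ne\lambda\in H^2(BG;\Z)$. Its defining relations as a commutative ring are
\begin{equation}\label{TorusRel}
n\,t_{n\lambda}=t_\lambda,\qquad t_\lambda t_\mu=(t_\lambda+t_\mu)\,t_{\lambda+\mu},
\end{equation}
where $0\ne n\in\Z$ and $\lambda,\mu,\lambda+\mu\neq0$.
\end{theorem}

Other constant coefficients follow by the universal coefficient theorem.

In Section \ref{Method}, we prove Theorem \ref{Main}. Theorem \ref{Lie} is proved in Section \ref{Geometric}. In Section \ref{Extra}, we use Theorem \ref{Main} to finish the extraspecial example of \cite{Notes}, and to extend it to the non-split groups.

\section{The Congruences}\label{Method}

In this section, $G$ is finite and $X$ is a finite based $G$-CW complex. Let $C_*(X)$ be its reduced cellular chain complex over $k$. Then $\tH_*^G(X)$ is the homology of $C_*(X)^G$. We compare it with the hypercohomology
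$$B_i^G(X)=H^{-i}(G;C_*(X)).$$
This is a homology theory in $X$, and every $G$-invariant cycle has a class in it. Let $X^s\subseteq X$ be the subcomplex consisting of the base point and the points whose isotropy group has order divisible by $p$.

For a $p$-subgroup $H$, discarding the cells not fixed by $H$ gives the Brauer map
$$\br_H:C_*(X)^G\to C_*(X^H)^{W(H)},$$
which also underlies the modular fixed points of \cite{BG}. An equivariant linear map sends the sum of a non-trivial $H$-orbit of cells to a chain whose coefficient on each $H$-fixed cell is a multiple of the size of the orbit, hence is $0$. Therefore $\br_H$ commutes with differentials and with cellular $G$-maps. It also preserves products, and $\br_{K/H}\br_H=\br_K$ for a step $H\subset K$. We define
$$\chi_H:\tH_*^G(X)\to B_*^{W(H)}(X^H)$$
by sending an invariant cycle $\xi$ to the class of $\br_H\xi$.

For $p$-groups, the following lemma is a form of the collapse theorem of \cite{Notes}. The subcomplex $(X^H)^s$ is formed with respect to $W(H)$.

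\begin{lemma}\label{Split}
The maps $\chi_H$ induce an isomorphism
$$\overline\chi:\tH_*^G(X)\to\bigoplus_{(H)}B_*^{W(H)}(X^H/(X^H)^s),$$
where $(H)$ runs through the conjugacy classes of $p$-subgroups.
\end{lemma}

\begin{proof}
This is a map of homology theories, so we may assume $X=G/L_+$. Then $X^H/(X^H)^s=(S_H)_+$, where $S_H$ is the set of $x\in G/L$ such that $H$ is a Sylow $p$-subgroup of the isotropy group of $x$. By Sylow's theorems, $S_H$ is non-empty for exactly one class $(H)$, and then $W(H)$ acts transitively on it, with isotropy of order prime to $p$. So the target is $k$ in degree $0$, generated by the sum of the points of $S_H$. This is the image of the sum of the points of $G/L$, which generates the source.
\end{proof}

To relate different $\chi_H$, we use localization in Tate cohomology (cf.\ \cite{Swan}). Let $A=\langle g\rangle\subseteq G$ have order $p$ and centralizer $\Gamma$. Put $\nu=1+g+\dots+g^{p-1}$. Form a double complex with one copy of $C_*(X)$ in each column $j\in\Z$, where the map from column $j$ to column $j+1$ is $g-1$ for $j$ even and $\nu$ for $j$ odd. Its total complex $\mathcal T(X)$ is a complex of $k\Gamma$-modules. We form $H^*(\Gamma;-)$ of an unbounded complex using a projective resolution and product totalization, so that it inverts quasi-isomorphisms. Applied to the subcomplex of columns $j\ge0$, it gives $B_*^{A\times\Gamma}(X)$, where $A\times\Gamma$ acts through $\mu_A$.

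Since $A$ acts freely on the cells outside $X^A$, the finitely many rows of $\mathcal T(X)/\mathcal T(X^A)$ are exact. Thus $\mathcal T(X^A)\to\mathcal T(X)$ is a quasi-isomorphism. In $\mathcal T(X^A)$, the maps between columns are $0$. We obtain
\begin{align*}
\tau_A:B_i^G(X)\xrightarrow{\mu_A^*}B_i^{A\times\Gamma}(X)&\to H^{-i}(\Gamma;\mathcal T(X))\\
&\cong\prod_{j\in\Z}\widehat H^j(A)\otimes B^\Gamma_{i+j}(X^A).
\end{align*}
Denote its components by $\tau_A^j$. They vanish for $j\gg0$, and
$$\tau_A^0:B_*^G(X)\to B_*^\Gamma(X^A)$$
is a map of homology theories.

\begin{lemma}\label{Necessary}
Let $c\in B_*^G(X)$ be the class of a $G$-invariant cycle $\xi$. Then $\tau_A^jc=0$ for $j>0$, and $\tau_A^0c$ is the class of $\br_A\xi$.
\end{lemma}

\begin{proof}
The image of $c$ in $H^*(\Gamma;\mathcal T(X))$ is the class of $\xi$, placed in column $0$. Write $\xi=\br_A\xi+\xi'$. Both summands are $\Gamma$-invariant cycles, and $\xi'\in\nu C_*(X)$. It suffices to show that $\xi'$ contributes only to the components $j<0$.

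Let $\mathcal T^-(X)\subset\mathcal T(X)$ be the subcomplex consisting of the columns $j<0$ and of $\nu C_*(X)$ in column $0$. It contains $\xi'$. Each row of $\mathcal T^-(X)/\mathcal T^-(X^A)$ has the form
$$\cdots\xrightarrow{\ \nu\ }F\xrightarrow{g-1}F\xrightarrow{\ \nu\ }\nu F\to0$$
with $F$ a free $kA$-module, and so is exact. Hence the class of $\xi'$ comes from $H^*(\Gamma;\mathcal T^-(X^A))$. But $\nu=0$ on $C_*(X^A)$, so $\mathcal T^-(X^A)$ consists of the columns $j<0$ only.
\end{proof}

The next lemma is the reason why subgroups of order $p$ suffice.

\begin{lemma}\label{Key}
Suppose that $c\in B_*^G(X)$ maps to $0$ in $B_*^G(X/X^s)$, and that $\tau_A^0c=0$ for every $A\subseteq G$ of order $p$. Then $c=0$.
\end{lemma}

\begin{proof}
Define an endomorphism of the homology theory $B_*^G$ by
$$\theta=\sum_{(g)}\tr_{\Gamma_g}^G\circ(i_g)_*\circ\tau^0_{\langle g\rangle}.$$
Here $(g)$ runs through the conjugacy classes of elements of order $p$, $\Gamma_g$ is the centralizer of $g$, and $i_g$ is the inclusion of the $g$-fixed points.

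We calculate $\theta$ on $B_*^G(G/L_+)=H^{-*}(G;k[G/L])$. Let $\epsilon_g$ be the endomorphism of $k[G/L]$ which fixes the $g$-fixed points of $G/L$ and kills the other points. It is a $\Gamma_g$-linear retraction onto $k[(G/L)^g]$, so it induces the inverse of the quasi-isomorphism used to define $\tau_{\langle g\rangle}$. The component $j=0$ is obtained by restricting from $\langle g\rangle\times\Gamma_g$ to $\Gamma_g$. Therefore
$$(i_g)_*\circ\tau^0_{\langle g\rangle}=(\epsilon_g)_*\circ\res^G_{\Gamma_g}.$$
By Frobenius reciprocity, the summand of $\theta$ indexed by $(g)$ is induced by the $G$-map
$$\sum_{x\in G/\Gamma_g}x\epsilon_gx^{-1}=\sum_{g'\in(g)}\epsilon_{g'}.$$
The sum of the $\epsilon_{g'}$ over all elements of order $p$ multiplies each point of $G/L$ by the number of elements of order $p$ in its isotropy group. If $p$ divides $|L|$, this number is $-1$ modulo $p$, by Frobenius' theorem on the solutions of $x^p=1$. So $\theta=-1$ on such orbits. By induction on cells and the five lemma, $\theta$ is an automorphism of $B_*^G(X^s)$.

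Now $c$ is the image of some $b\in B_*^G(X^s)$. Since $(X^s)^A=X^A$, we have $\tau_A^0b=\tau_A^0c=0$ for all $A$. Thus $\theta b=0$, and hence $b=0$.
\end{proof}

\begin{theorem}\label{General}
The maps $\chi_H$ identify $\tH_i^G(X)$ with the space of conjugation invariant families $c_H\in B_i^{W(H)}(X^H)$ such that for every step $H\subset K$,
\begin{equation}\label{TauCong}
\tau_{K/H}^0c_H=\pi^*c_K,\qquad\tau_{K/H}^jc_H=0\ \text{ for }j>0.
\end{equation}
Moreover, the projection $X\to X/X^s$ induces an isomorphism
\begin{equation}\label{FreePart}
\{c\in B_i^G(X)\mid\tau_A^jc=0\text{ for all }A\text{ and all }j\ge0\}\cong B_i^G(X/X^s).
\end{equation}
\end{theorem}

\begin{proof}
The map $(\chi_H)$ is injective by Lemma \ref{Split}. Its image satisfies \eqref{TauCong} by Lemma \ref{Necessary}, applied to $W(H)$, $X^H$ and the cycle $\br_H\xi$.

Conversely, let $(c_H)$ be an invariant family satisfying \eqref{TauCong}. By Lemma \ref{Split}, after subtracting a family $(\chi_H\xi)$, we may assume that every $c_H$ maps to $0$ in $B_i^{W(H)}(X^H/(X^H)^s)$. If $c_K=0$ for all $K\supsetneq H$, then \eqref{TauCong} and Lemma \ref{Key} give $c_H=0$. By downward induction, the whole family is $0$.

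The map \eqref{FreePart} is injective by Lemma \ref{Key}. Given $b\in B_i^G(X/X^s)$, choose $\xi$ so that $\overline\chi(\xi)$ has component $b$ at $H=1$ and all other components $0$. The same induction gives $\chi_H\xi=0$ for $H\ne1$. By \eqref{TauCong}, $\chi_1\xi$ lies in the left hand side of \eqref{FreePart}, and it maps to $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
The fundamental cycle gives a quasi-isomorphism from $k$, placed in degree $\dim V$, to $C_*(S^V)$. Hence
$$B_i^G(S^V)=H^{\dim V-i}(G).$$
This is compatible with products, and the class of $a_V$ becomes $e(V)$. The same applies to $W(H)$ and $V^H$.

Let $A\subseteq G$ have order $p$, and put $d=\dim V/V^A$. Up to shifts, both $H^*(\Gamma;\mathcal T(S^{V^A}))$ and $H^*(\Gamma;\mathcal T(S^V))$ are $\prod_j\widehat H^j(A)\otimes H^*(\Gamma)$. The chain map $C_*(S^{V^A})\to C_*(S^V)$ represents the Euler class $\mathbf e\in\operatorname{Ext}^d_{k[A\times\Gamma]}(k,k)$ of $V/V^A$, so it induces multiplication by $\mathbf e$. Thus, for $c\in H^*(G)$,
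$$\mu_A^*c=\mathbf e\cdot\tau_Ac.$$
Now $\mathbf e\equiv e_A\otimes1$ modulo $H^{<d}(A)\otimes H^*(\Gamma)$, and $e_A$ is a unit of $\widehat H^*(A)$. So if $\tau_A^jc$ is the highest non-zero component of $\tau_Ac$, the highest non-zero component of $\mu_A^*c$ is $e_A\cdot\tau_A^jc$, and $\deg_Ac=d+j$.

Applying this to $W(H)$ and $V^H$, we see that \eqref{TauCong} is equivalent to \eqref{Cong}, which proves (a). The condition in \eqref{FreePart} becomes $\deg_Ac<d$, so (b) follows from Lemma \ref{Split}. Part (c) follows from (a) by taking the colimit along multiplication by $a_\gamma$.
\end{proof}

\noindent{\bf Comment:}
Let $G$ be a $p$-group, and let $V^{\rm free}\subseteq V$ be the set of vectors with trivial isotropy. By Poincar\'e duality, \eqref{FreePart} says that
$$H^*(V^{\rm free}/G)\cong\{c\in H^*(G)\mid\deg_Ac<\dim V/V^A\text{ for all }A\}$$
as graded vector spaces. For $G=(\Z/2)^n$, the right hand side is a space of polynomials with bounded directional degrees, of the kind studied in \cite{AP}. The coaction $\mu_A^*$ is a familiar tool in group cohomology; see \cite{BH}.

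\section{Geometric Fixed Points}\label{Geometric}

In this section, $G$ is a compact Lie group and subgroups are closed. Our reference for equivariant spectra is \cite{LMS}. The spectrum $H\underline M$ is characterized by having $\pi_*^KH\underline M=M$, concentrated in degree $0$, for every subgroup $K$, with all restrictions and conjugations the identity. In particular, it is preserved by restricting to subgroups, and by taking fixed points under a normal subgroup $N$. By the projection formula, inflation is therefore an isomorphism
\begin{equation}\label{Infl}
\tH_*^{G/N}(Y;M)\cong\tH_*^G(Y;M)
\end{equation}
for every based $G/N$-CW complex $Y$. Throughout the section, $X=\widetilde{E\mathscr P}$.

\begin{proposition}\label{Rational}
If $T=G^\circ$ is a torus, then the groups $\tH_*^G(X/X^T;\Z)$ are rational vector spaces.
\end{proposition}

\begin{proof}
It suffices to show that for every prime $p$, the inclusion $X^T\to X$ induces an isomorphism with coefficients $\Z/p$. Let $T_j\subset T$ be the subgroup of elements of order dividing $p^j$. It is finite and normal in $G$. Define a homology theory on based $G$-CW complexes by
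$$h_*(Y)=\operatorname*{colim}_j\tH_*^G(Y/T_j).$$
For $K\subseteq G$, put $K_j=KT_j$. Since $K$ has finite index in $K_j$,
\begin{equation}\label{Frattini}
K_j\supseteq T\quad\text{implies}\quad K=K_j\supseteq T.
\end{equation}

We claim that $h_*(G/K_+)=0$ if $K\not\supseteq T$. Let $L$ be the quotient of the Lie algebra of $G$ by that of $K$. It is the tangent representation of each $G/K_j$ at the identity coset. By the Wirthm\"uller isomorphism, the map induced by $G/K_j\to G/K_{j+1}$ is the transfer
$$\tr:\tH_*^{K_j}(S^L)\to\tH_*^{K_{j+1}}(S^L).$$
Both groups act on $L$ through their common image in $G/T$. So by \eqref{Infl}, the restriction in the opposite direction is an isomorphism. The composition $\tr\circ\res$ is multiplication by $[K_{j+1}:K_j]$, which is a power of $p$. Hence $\tr=0$ whenever $K_{j+1}\ne K_j$. This happens infinitely often, by \eqref{Frattini} and the density of $\bigcup T_j$ in $T$. The claim follows.

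The isotropy groups of the cells outside $X^T$ do not contain $T$, while $X^T/T_j=X^T$. Therefore the composition
$$\tH_*^G(X^T)\to\tH_*^G(X)\to h_*(X)$$
is an isomorphism. It remains to show that the second map is injective. By \eqref{Frattini}, all isotropy groups of $E\mathscr P/T_j$ are proper. (Thus $T_j$ plays the role of the Frattini subgroup in \cite{Notes}.) By the universal property of $E\mathscr P$, the projection $E\mathscr P\to E\mathscr P/T_j$ has a left $G$-homotopy inverse. So does its unreduced suspension $X\to X/T_j$, which gives the injectivity.
\end{proof}

We identify characters of a torus with their first Chern classes. The induction in the next proof follows the one used in \cite{HS} for elementary abelian $2$-groups.

\begin{lemma}\label{TorusQ}
For a torus $T$, the ring $\Phi_*^T(\underline\Q)$ is the $\Q$-subalgebra of the field of fractions of $H^*(BT;\Q)$ generated by the inverses of the non-zero characters.
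\end{lemma}

\begin{proof}
Let $G$ be any compact abelian Lie group, so that $H^*(BG;\Q)$ is the symmetric algebra on the rationalized character group. For a sum of complex characters $V=\lambda_1\oplus\dots\oplus\lambda_s$, passage to Borel cohomology and the Thom isomorphism give a multiplicative map
$$\chi:\tH_i^G(S^V;\Q)\to H^{2s-i}(BG;\Q),$$
which commutes with restriction and sends $a_\lambda$ to $\lambda$. If $V=V'\oplus\lambda$, where $\lambda$ has infinite order and kernel $K$, the cofibration $G/K_+\to S^0\to S^\lambda$ gives a long exact sequence
\begin{equation}\label{LES}
\cdots\to\tH_i^G(S^{V'};\Q)\xrightarrow{a_\lambda}\tH_i^G(S^V;\Q)\xrightarrow{\res}\tH_i^K(S^V;\Q)\to\cdots.
\end{equation}
For the identity character of the circle and $V'=0$, this lifts the fundamental class of $S^2$. Pulling back, we get for every character a class $u_\lambda\in\tH_2^G(S^\lambda;\Q)$ with $\chi(u_\lambda)=1$.

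We show by induction on $s$, for all $G$ at once, that $\chi$ is injective, and that $\tH_*^G(S^V;\Q)$ is spanned by the monomials
$$\prod_{j\in J}u_{\lambda_j}\prod_{j\notin J}a_{\lambda_j},\qquad J\subseteq\{1,\dots,s\}.$$
The case $s=0$ is clear. Let $V=V'\oplus\lambda$. If $\lambda$ has finite order, then by \eqref{Infl}, every subgroup $K$ satisfies
$$\tH_*^K(S^\lambda;\Q)=\tH_*^{\lambda(K)}(S^\lambda;\Q)=\tH_*(S^2;\Q).$$
So $u_\lambda$ gives an equivalence $S^2\wedge H\underline\Q\simeq S^\lambda\wedge H\underline\Q$, and we are reduced to $V'$.

If $\lambda$ has infinite order, use \eqref{LES}. Since $\lambda$ is trivial on $K$, the induction hypothesis applies to both outer terms. The monomials spanning the right hand term lift, so the middle term is spanned by monomials. If $\chi(\xi)=0$, then $\res\xi=0$, so $\xi=a_\lambda\xi'$ with $\lambda\cdot\chi(\xi')=0$. As $H^*(BG;\Q)$ is a domain, $\xi'=0$. This completes the induction.

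For $G=T$, the space $X$ is the colimit of the $S^V$ with $V^T=0$. In the colimit of the maps $\chi/(\lambda_1\cdots\lambda_s)$, the above monomial becomes $\prod_{j\in J}\lambda_j^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Lie}]
For a proper subgroup $K$, the transfer followed by the projection is a stable map $S^0\to G/K_+\to S^0$. Its degree is the Euler characteristic of $G/K$, and it vanishes on geometric fixed points. So this Euler characteristic is $0$ in the ring $\Phi_*^G(\underline\Z)$.

(a) If $G^\circ$ is not a torus, the normalizer $K$ of a maximal torus is proper, and $G/K$ has Euler characteristic $1$. If two primes divide $|G/G^\circ|$, the preimages of the Sylow subgroups of $G/G^\circ$ are proper, and their indices have no common factor. In both cases, $1=0$.

Now let $T=G^\circ$ be a torus. The $G/T$-space $X^T$ is a model of $\widetilde{E\mathscr P}$ for $G/T$. By \eqref{Infl}, we have a long exact sequence
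\begin{equation}\label{Compare}
\cdots\to\Phi_i^{G/T}(\underline\Z)\to\Phi_i^G(\underline\Z)\to Q_i\to\Phi_{i-1}^{G/T}(\underline\Z)\to\cdots,
\end{equation}
where the first map is inflation, and $Q_i$ is rational by Proposition \ref{Rational}.

(b) Both $G$ and $G/T$ have subgroups of index $p$, so $p=0$ in both rings. Hence $p^2Q_i=0$, and so $Q_i=0$. Now apply Theorem \ref{Known} to $G/T$.

(c) Here $\Phi_*^{G/T}(\underline\Z)=\Z$. Every homomorphism $Q_1\to\Z$ is $0$, so \eqref{Compare} becomes
$$0\to\Z\to\Phi_*^T(\underline\Z)\to Q_*\to0.$$
Thus $\Phi_*^T(\underline\Z)$ embeds in its rationalization $\Phi_*^T(\underline\Q)$, and agrees with it in non-zero degrees. By Lemma \ref{TorusQ}, $\Phi_0^T(\underline\Q)=\Q$, so $Q_0=0$. Since $1/(n\lambda)=t_\lambda/n$, the ring is precisely the one generated by the $t_\lambda$.

The relations \eqref{TorusRel} clearly hold. Consider the ring which they define. By the first relations, it is rational in positive degrees. So we may define $t_\lambda$ for rational $\lambda\ne0$ by $t_{c\lambda}=t_\lambda/c$, and the second relations remain valid. Choose a basis $x_1,\dots,x_r$ of $H^2(BT;\Q)$. Call $\lambda$ {\em monic of level $i$} if $\lambda-x_i$ lies in the span of $x_1,\dots,x_{i-1}$. For different monic $\lambda,\mu$ of the same level, we have
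$$t_\lambda t_\mu=(t_\mu-t_\lambda)\,t_{\lambda-\mu},$$
and $\lambda-\mu$ is a multiple of a monic element of lower level. By induction on the sum of the levels, the positive degrees are spanned over $\Q$ by the monomials in the $t_\lambda$ which involve only monic $\lambda$, and at most one from each level. These are linearly independent as rational functions, by induction on $r$ and the uniqueness of partial fractions in $x_r$. Hence there are no further relations.
\end{proof}

\noindent{\bf Comment:}
Bases of this kind appear in \cite{PS,HK}. For the circle, the theorem gives $\Z\oplus t\,\Q[t]$. For every torus, $\Phi_*^T(\underline{\Z/p})=\Z/p$.

\section{The Extraspecial Example}\label{Extra}

Let $p=2$. Fix $\delta=0,1$ or $2$, and let $G_0$ be $\Z/2$, $\Z/4$ or $Q_8$, respectively. Let $G_n$ be the central product of $G_0$ with $n$ copies of $D_8$. The cases $\delta=0,2$ give all extraspecial $2$-groups, and $\delta=0$ is the split case considered in \cite{Notes}. Let $Z$ be the central subgroup of order $2$. Squaring defines a quadratic form $q$ on $E_n=G_n/Z\cong k^{2n+\delta}$. There is a unique irreducible real representation $\gamma_n$ on which $Z$ acts by $-1$, and its dimension is $r_n=2^{n+\delta}$.

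Quillen \cite{Quillen} proved that the first $n+\delta$ terms of
$$q,\ Sq^1q,\ Sq^2Sq^1q,\ \dots$$
form a regular sequence in $H^*(E_n)$, and that if $R_n$ is the quotient by this sequence, then $H^*(G_n)$ is the polynomial ring $R_n[w_n]$ on $w_n=e(\gamma_n)$. So the Poincar\'e series of $H^*(G_n)$ is
$$b_n(t)=\frac{\prod_{i=0}^{n+\delta-1}(1-t^{2^i+1})}{(1-t)^{2n+\delta}(1-t^{r_n})},$$
which satisfies $b_n(1/t)=(-t)^{n+1}b_n(t)$. The number of $j$-dimensional subspaces of $E_n$ on which $q$ vanishes is
$$v_{n,j}=\binom nj_{\!2}\ \prod_{i=1}^j(2^{n+\delta-i}+1),$$
where $\binom nj_2$ is the Gaussian binomial coefficient.

For $l\ge1$, let $I_l\subseteq R_n$ be spanned by the homogeneous elements $f$ of degree less than $lr_n$ such that $\deg_Af\le lr_n/2$ for every subgroup $A\ne Z$ of order $2$.

\begin{theorem}\label{ExtraThm}
Let $1\le m\le\infty$.

(a) There are isomorphisms
$$\tH_*^{G_n}(S^{m\gamma_n})\cong k\oplus\bigoplus_{l=1}^mI_l\,w_n^{-l}\subseteq R_n[w_n^{-1}]$$
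compatible with products, under which homological degree $i$ corresponds to cohomological degree $-i$. For $m=\infty$, this is an isomorphism of rings.

(b) With the convention $t^\infty=0$, the Poincar\'e series is
$$1+t\sum_{j=0}^nv_{n,j}\,(-t)^{n-j}\,b_{n-j}(t)\,(1-t^{mr_{n-j}})\prod_{i=0}^{j-1}\frac{1+(2^i-1)t}{1-t}.$$
\end{theorem}

We shall first prove a fact about polynomials (cf.\ \cite{AP}).

\begin{lemma}\label{Poly}
Let $H$ be an elementary abelian $2$-group, and let $\lambda_1,\dots,\lambda_s$ be non-zero elements of $H^1(H)$. Let $0\ne f\in H^*(H)$ be homogeneous of degree at least $s$. If
$$\deg_Af\le\#\{i\mid\lambda_i|_A\ne0\}$$
for every $A\subseteq H$ of order $2$, then $f=\lambda_1\cdots\lambda_s$.
\end{lemma}

\begin{proof}
We use induction on $s$. If $s=0$, then $f$ has degree $0$ in each variable, so $f=1$. If $s>0$, fewer than $s$ of the $\lambda_i$ remain non-zero on $\ker\lambda_s$. By induction, the restriction of $f$ to $\ker\lambda_s$ would have degree less than $s$ if it were non-zero. So $f=\lambda_sf'$. Since $\deg_A$ is additive on products in $H^*(H)$, the induction hypothesis applies to $f'$ and $\lambda_1,\dots,\lambda_{s-1}$.
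\end{proof}

Let $\mathscr F$ be the family of subgroups of $G_n$ not containing $Z$. A group $H\in\mathscr F$ projects isomorphically onto a subspace $U\subseteq E_n$ on which $q$ vanishes, say of dimension $j$. Conjugation acts on the lifts of $U$ through the commutator map $E_n\to\operatorname{Hom}(U,Z)$, which is onto. Hence all the lifts are conjugate, and $N(H)$ is the preimage of $U^\perp$. Thus $N(H)$ centralizes $H$, and
$$N(H)\cong H\times W(H),\qquad W(H)\cong G_{n-j}.$$
The character of $\gamma_n$ vanishes on $H\smallsetminus\{1\}$, since each such element is conjugate to its product with the generator of $Z$. Therefore $\gamma_n^H$ has dimension $r_{n-j}$, and $\gamma_n^H\cong\gamma_{n-j}$.

We regard $H^*(N(H))$ as a polynomial ring in $j$ variables over $H^*(W(H))$. Changing the splitting translates the variables by elements of $H^1(W(H))$, so degrees and leading forms are well defined. If $H=A$ has order $2$, with variable $x$, then $\mu_A^*$ substitutes $x'+x$ for $x$, where $x'$ generates $H^1(A)$. So $\deg_A$ is the degree in $x$.

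\begin{proof}[Proof of Theorem \ref{ExtraThm}]
By passage to the colimit, we may assume $m<\infty$. Put $G=G_n$ and $V=m\gamma_n$. For $H\in\mathscr F$, put $d_H=\dim V/V^H$, and let $e_H\in H^{d_H}(H)$ be the Euler class of $V/V^H$. It is a product of non-zero linear forms.

(a) The group $\tH_0^G(S^V)$ is spanned by $a_V$, and $\chi_1(a_V)=w_n^m\ne0$. Let $i>0$. We claim that $\chi_1$ maps $\tH_i^G(S^V)$ isomorphically onto
\begin{equation}\label{Bounds}
\{c\in H^{mr_n-i}(G)\mid\deg_Ac\le mr_n/2\text{ for all }A\ne Z\text{ of order }2\}.
\end{equation}
In Theorem \ref{Main}(a), we have $c_K=0$ when $K\supseteq Z$, and the congruences for steps ending in such a $K$ hold for degree reasons. For a step $H\subset K$ in $\mathscr F$, we have $\Gamma=N(K)/H\cong A\times W(K)$, and \eqref{Cong} reads
\begin{equation}\label{Leading}
c_H|_\Gamma=x^dc_K+\text{terms of lower degree in }x,
\end{equation}
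where $d=d_K-d_H$. So $c_1$ determines the family, and it lies in \eqref{Bounds}.

Conversely, let $c$ lie in \eqref{Bounds}, and let $H\in\mathscr F$. Expand $c|_{N(H)}$ in a homogeneous basis of $H^*(W(H))$. Each coefficient is a homogeneous element of $H^*(H)$ satisfying the bounds of Lemma \ref{Poly} for the characters of $V/V^H$. So every non-zero coefficient of degree at least $d_H$ equals $e_H$. Therefore
\begin{equation}\label{LeadingH}
c|_{N(H)}\equiv e_H\otimes c_H\mod H^{<d_H}(H)\otimes H^*(W(H))
\end{equation}
for a unique $c_H$. By uniqueness, the family $(c_H)$ is conjugation invariant.

Given a step $H\subset K$ in $\mathscr F$, write $N(K)=H\times A\times W(K)$. Then $c|_{N(K)}$ is a polynomial over $H^*(W(K))$ in the variables $y$ of $H$ and the variable $x$ of $A$. By \eqref{LeadingH} for $H$, its part of degree $d_H$ in $y$ is $e_H\cdot c_H|_\Gamma$. By \eqref{LeadingH} for $K$, its total degree is at most $d_H+d$, and its part of that degree is $e_Kc_K$. The part of $e_K$ of degree $d_H$ in $y$ is $e_Hx^d$. Comparing these gives \eqref{Leading}, which proves the claim.

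Finally, write $c=\sum f_lw_n^{m-l}$ with $f_l\in R_n$ of degree $lr_n-i$, so that $1\le l\le m$. Let $A\ne Z$ have order $2$. On $N(A)=A\times G_{n-1}$, the class $f_l$ restricts into $R_{n-1}[x]$. Splitting $\gamma_n$ into the eigenspaces of $A$, we see that $w_n$ restricts to a polynomial with leading term $w_{n-1}x^{r_n/2}$. So the leading coefficient of the restriction of $f_lw_n^{m-l}$ lies in $R_{n-1}w_{n-1}^{m-l}$. These cannot cancel for different $l$, and hence
$$\deg_Ac=\max_l\,\bigl(\deg_Af_l+(m-l)r_n/2\bigr).$$
Thus $c$ lies in \eqref{Bounds} exactly when $f_l\in I_l$ for all $l$. The required isomorphism is $\chi_1/w_n^m$.

(b) Let $L_n(t)$ be the Poincar\'e polynomial of $B_*^G(S^V/(S^V)^s)$. In Lemma \ref{Split}, the subgroups containing $Z$ contribute only one copy of $k$, for $H=G$. So the series we want is
\begin{equation}\label{Sum}
1+\sum_lv_{n,l}L_{n-l}(t).
\end{equation}
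For $H\in\mathscr F$ of rank $j$, let $V_H$ be the set of vectors with isotropy group exactly $H$. By Poincar\'e duality, $H^*(V_H/W(H))$ has Poincar\'e polynomial $t^{mr_{n-j}}L_{n-j}(1/t)$.

We now use an argument of Duflot \cite{Duflot}. Build $V\smallsetminus\{0\}$ from the strata $G\times_{N(H)}V_H$, in order of increasing rank of $H$. Each partial union is open, and contains the last stratum as a closed submanifold of codimension $d_H$. The Borel cohomology of that stratum is $H^*(H)\otimes H^*(V_H/W(H))$. Its normal Euler class has leading form $e_H\otimes1$, so it is not a zero divisor. Hence all the Gysin sequences are short exact. The Borel cohomology of $V\smallsetminus\{0\}$ is $H^*(G)/(w_n^m)$, so
$$b_n(t)(1-t^{mr_n})=t^{mr_n}\sum_jv_{n,j}(1-t)^{-j}L_{n-j}(1/t).$$
Put $s=t/(1-t)$ and $F_n=t(-t)^nb_n(t)(1-t^{mr_n})$. Replacing $t$ by $1/t$, we obtain
\begin{equation}\label{Recursion}
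F_n=\sum_jv_{n,j}(-s)^jL_{n-j}(t).
\end{equation}

Counting linear maps out of $k^l$ by their kernels gives the polynomial identity
$$z^l=\sum_j\binom lj_{\!2}\prod_{i=0}^{j-1}(z-2^i).$$
Put $\phi_j=\prod_{i=0}^{j-1}(1+2^is)$. Substituting $z=-1/s$ and multiplying by $(-s)^l$, we get $\sum_j\binom lj_2\phi_j(-s)^{l-j}=1$. Counting pairs of nested subspaces gives $v_{n,j}v_{n-j,l-j}=v_{n,l}\binom lj_2$. So by \eqref{Recursion},
$$\sum_jv_{n,j}\phi_jF_{n-j}=\sum_lv_{n,l}L_{n-l}(t).$$
Together with \eqref{Sum}, this is the stated formula.
\end{proof}

\noindent{\bf Comment:}
Let $m=\infty$. For $D_8$, the ring is $k[y_1,y_2,y_3]/(y_1y_2)$, with generators in degrees $1,1,2$. For the split extraspecial group of order $32$, the Poincar\'e series is
$$\frac{1+3t+t^2+3t^3+t^4}{(1-t)^3(1+t^2)}=1+6t+15t^2+28t^3+46t^4+\cdots.$$

\begin{thebibliography}{99}

\bibitem{AP} F. Ardila, A. Postnikov: Combinatorics and geometry of power ideals, {\em Trans. Amer. Math. Soc.} 362 (2010).

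\bibitem{BG} P. Balmer, M. Gallauer: The geometry of permutation modules, {\em Invent. Math.} 241 (2025).

\bibitem{BH} C. Broto, H.-W. Henn: Some remarks on central elementary abelian $p$-subgroups and cohomology of classifying spaces, {\em Quart. J. Math.} 44 (1993).

\bibitem{tD} T. tom Dieck: {\em Transformation groups and representation theory}, Lecture Notes in Math. 766, Springer, 1979.

\bibitem{Duflot} J. Duflot: Smooth toral actions, {\em Topology} 22 (1983).

\bibitem{DH} D. Dugger, C. Hazel: The Bredon equivariant cohomology of a point for cyclic groups, arXiv:2602.18680.

\bibitem{GK} S. Ghosh, A. Kumar: $RO(C_p\times C_p)$-graded cohomology of universal spaces and the coefficient ring, arXiv:2603.10626.

\bibitem{GM} J. O. G\'omez, S. K. Miller: Integral permutation twisted cohomology: one auspicious twist is all you need, arXiv:2610.40602.

\bibitem{HS} M. Hausmann, S. Schwede: Representation-graded Bredon homology of elementary abelian 2-groups, arXiv:2403.05355.

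\bibitem{HK} J. Holler, I. Kriz: On $RO(G)$-graded equivariant ``ordinary'' cohomology where $G$ is a power of $\Z/2$, {\em Algebr. Geom. Topol.} 17 (2017).

\bibitem{KL} I. Kriz, Y. Lu: On the $RO(G)$-graded coefficients of dihedral equivariant cohomology, arXiv:2005.01225.

\bibitem{Super} S. Kriz: Equivariant cohomology and the super reciprocal plane of a hyperplane arrangement, {\em Algebr. Geom. Topol.} 22 (2022).

\bibitem{Notes} S. Kriz: Notes on equivariant homology with constant coefficients, arXiv:2011.10622.

\bibitem{LMM} L. G. Lewis, J. P. May, J. McClure: Ordinary $RO(G)$-graded cohomology, {\em Bull. Amer. Math. Soc.} 4 (1981).

\bibitem{LMS} L. G. Lewis, J. P. May, M. Steinberger: {\em Equivariant stable homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.

\bibitem{Miller} S. K. Miller: Permutation twisted cohomology, remixed, arXiv:2509.00954.

\bibitem{PS} N. Proudfoot, D. Speyer: A broken circuit ring, {\em Beitr\"age Algebra Geom.} 47 (2006).

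\bibitem{Quillen} D. Quillen: The mod 2 cohomology rings of extra-special 2-groups and the spinor groups, {\em Math. Ann.} 194 (1971).

\bibitem{Swan} R. G. Swan: A new method in fixed point theory, {\em Comment. Math. Helv.} 34 (1960).

\end{thebibliography}

\end{document}
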